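\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\bm{L}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\textbf{\large A short proof of the Do--Norbury theorem on $q$-deformed Weil--Petersson volumes}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} We give a short proof that the Do--Norbury $q$-analogue of Mirzakhani's recursion yields symmetric polynomials whose rescaled $q\to1$ limits are the Weil--Petersson volumes. Polynomiality comes from cancelling the terms of a theta series in pairs, and the limit is taken term by term. Symmetry is read off from a finite formula for the polynomials in terms of their top degree parts. The only result that we quote is Mirzakhani's recursion, with her evaluation of its integrals. The method also applies to the super volumes.

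\emph{2020 Mathematics Subject Classification.} 14H10, 32G15, 33D15

\medskip\hrule
\tableofcontents
\bigskip\hrule

\section{Introduction}

Let $V^{\WP}_{g,n}(L_1,\ldots,L_n)$ denote the Weil--Petersson volume of the moduli space of genus $g$ hyperbolic surfaces with $n$ labelled geodesic boundaries of lengths $L_1,\ldots,L_n$. Relabelling the boundaries preserves the Weil--Petersson form, so this is a symmetric function. Mirzakhani~\cite{Mir} found a recursion that computes it and shows it to be a polynomial.

Do and Norbury~\cite{DN1} deformed the kernel of that recursion as follows. For $0<q<1$, put
\[
a_m=\tfrac12\big(q^{-m/2}-q^{m/2}\big),\qquad c_m=(-1)^{m-1}q^{m(m-1)/2}(1+q^m),\qquad H_q(x,y)=\sum_{m=1}^\infty c_m\,e^{-a_mx}\cosh(a_my).
\]
As in their work, $H_q(x,y)$ is a formal power series in $y$, and integrals involving it are taken one coefficient at a time. Set
\[
D_q(x,y,z)=\int_0^x H_q(y+z,v)\,\dd v,\qquad R_q(x,y,z)=\frac12\int_0^x\big(H_q(z,v+y)+H_q(z,v-y)\big)\,\dd v.
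\]
Write $K=\{2,\ldots,n\}$ and $\LL_I=(L_i)_{i\in I}$. The deformed volumes have the initial values
\begin{equation}\label{base}
V_{0,1}=V_{0,2}=0,\qquad V_{0,3}=1,\qquad V_{1,1}(L)=\frac1{2L}\int_0^\infty xD_q(L,x,x)\,\dd x,
\end{equation}
and for $2g-2+n\geq2$ they are given by
\begin{equation}\label{rec}
\begin{split}
L_1V_{g,n}(L_1,\LL_K)={}&\sum_{j=2}^n\int_0^\infty xR_q(L_1,L_j,x)\,V_{g,n-1}(x,\LL_{K\setminus\{j\}})\,\dd x\\
&+\frac12\int_0^\infty\!\!\int_0^\infty xy\,D_q(L_1,x,y)\,Q_{g,n}[V](x,y)\,\dd x\,\dd y.
\end{split}
\end{equation}
Here, terms of negative genus are zero and
\[
Q_{g,n}[V](x,y)=V_{g-1,n+1}(x,y,\LL_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}V_{g_1,|I|+1}(x,\LL_I)\,V_{g_2,|J|+1}(y,\LL_J).
\]
Our aim is to give a simple proof of their main theorem. Throughout, $q$ tends to $1$ within the interval $(0,1)$.

\begin{theorem}[Do and Norbury~{\cite[Theorem 1]{DN1}}]\label{main}
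The integrals in \eqref{base} and \eqref{rec} converge, and each $V_{g,n}$ is a symmetric polynomial in $\bq[[q]][L_1^2,\ldots,L_n^2]$. Its coefficients converge for $|q|<1$, and
\[
\lim_{q\to1}\,(1-q)^{6g-6+2n}\,V_{g,n}\Big(\frac{L_1}{1-q},\ldots,\frac{L_n}{1-q}\Big)=V^{\WP}_{g,n}(L_1,\ldots,L_n).
\]
\end{theorem}

The recursion depends on its kernel only through the sums
\begin{equation}\label{bk}
b_k=\sum_{m=1}^\infty c_m\,a_m^{-2k},\qquad k\in\bz.
\end{equation}
For example, termwise integration gives $V_{1,1}(L)=\frac18\sum_{r\geq0}b_{1-r}L^{2r}/(2r+1)!$. We will see that a pairing of terms gives $b_0=1$ and $b_k=0$ for $k<0$, so that $V_{1,1}(L)=\frac1{48}L^2+\frac18b_1$. For $k>0$, there is no need to evaluate $b_k$, because after rescaling it converges termwise to the corresponding constant in Mirzakhani's recursion. For symmetry, we show that the top degree parts of the volumes do not depend on $b_1,b_2,\ldots$, and that the lower degree terms can be restored by an operation that treats $L_1,\ldots,L_n$ alike.

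The same approach proves the super analogue. Put $\psi(q)=\prod_{m\geq1}(1-q^{2m})/(1-q^{2m-1})$ and, for positive odd $m$,
\[
\widehat a_m=\frac{a_m}2,\qquad \widehat c_m=\frac{(-1)^{(m-1)/2}q^{(m^2-1)/4}}{\psi(q)^2}\,\frac{1+q^m}{1-q^m},\qquad \widehat H_q(x,y)=\sum_{m\text{ odd}}\widehat c_m\,\widehat a_m\,e^{-\widehat a_mx}\sinh(\widehat a_my).
\]
The series $\widehat V_{g,n}=\sum_{m\geq0}\widehat V^{(m)}_{g,n}s^m/m!$ of \cite{DN1} have the initial values $\widehat V^{(0)}_{0,1}=\widehat V^{(1)}_{0,1}=0$, $\widehat V^{(2)}_{0,1}=1$ and $\widehat V^{(0)}_{1,1}=\frac18$. Their remaining coefficients are given by \eqref{rec}, with $D_q(x,y,z)$ replaced by $\widehat H_q(y+z,x)$ and $R_q(x,y,z)$ replaced by $\frac12\big(\widehat H_q(z,x+y)+\widehat H_q(z,x-y)\big)$. Let $\widehat V^{\WP}_{g,n}$ be the corresponding series of super Weil--Petersson volumes with $n$ Neveu--Schwarz boundaries and $m$ Ramond points, normalised as in \cite[Section 3]{DN1}.

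\begin{theorem}[Do and Norbury~{\cite[Theorem 2]{DN1}}]\label{super}
Each $\widehat V^{(m)}_{g,n}$ is a well-defined symmetric polynomial in $\bq[[q]][L_1^2,\ldots,L_n^2]$. Coefficientwise in $s$,
\[
\lim_{q\to1}\,(1-q)^{2g-2}\,\widehat V_{g,n}\Big(\frac{L_1}{1-q},\ldots,\frac{L_n}{1-q};(1-q)s\Big)=\widehat V^{\WP}_{g,n}(L_1,\ldots,L_n;s).
\]
\end{theorem}

The proof of Theorem~\ref{main} in \cite{DN1} evaluates the sums \eqref{bk} using a partial fraction expansion from Andrews~\cite{And} and estimates for an infinite product on large contours. It then obtains the limit from the product formula for the sine. None of these is needed here. The symmetry step in \cite[Proposition 5]{DN1} checks that $L_1V_{g,n}(L_1,L_2,\ldots)+L_2V_{g,n}(L_2,L_1,\ldots)$ vanishes at $L_2=-L_1$. Every polynomial in the squared lengths, such as $L_1^2$, passes this test, so a further argument is required. One is available from the sequel~\cite{DN2}, which obtains $V_{g,n}$ from topological recursion on a spectral curve, where the symmetry theorem of Eynard and Orantin~\cite{EO} applies. Proposition~\ref{sym} below replaces that route with an application of the chain rule. Related limits for Okuyama's discrete volumes~\cite{Oku} are proved in \cite{DN2,GMM}, also by way of topological recursion.

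The ideas that we use have earlier sources. The cancellation in Proposition~\ref{qseries} is the classical way to locate the zeros of a Jacobi theta function. The formula in Proposition~\ref{sym} is a form of the shift of times that relates $\kappa$ classes to $\psi$ classes, as in Manin and Zograf~\cite{MZ}. Mulase and Safnuk~\cite{MS} connected this shift with Mirzakhani's recursion by inverting the series that we call $B$, and Liu and Xu~\cite{LX} and Eynard~\cite{Eyn} treated general shifts. See \cite{HLX} for the super case. Budd and Zonneveld~\cite{BZ} obtained a Mirzakhani-type recursion with a modified kernel by summing over additional boundaries, and the case $B=1$ of \eqref{univ} below is the recursion of~\cite{BCSW}. We verify the shift directly in the length variables and do not rely on these results.

Section~\ref{sec2} proves Theorem~\ref{main} by means of Propositions~\ref{qseries}, \ref{moments}, \ref{poly} and~\ref{sym}. It ends with a supplement that recovers the expression of the coefficients by $q$-zeta values. Section~\ref{sec3} proves Theorem~\ref{super}.

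\section{The \texorpdfstring{$q$}{q}-deformed Weil--Petersson volumes}\label{sec2}

Since $a_m^2=(1-q^m)^2/(4q^m)$, the factor $q^{m(m-1)/2}$ in $c_m$ makes \eqref{bk} absolutely convergent for every $k$. For $k\geq0$, the $m$th term lies in $q^{m(m-1)/2}\,\bz[[q]]$ and the sum converges locally uniformly on $|q|<1$. Thus, $b_k$ is then an element of $\bz[[q]]$ that converges on this disk.

\begin{proposition}\label{qseries}
We have $b_0=1$ and $b_k=0$ for $k<0$. For $k>0$,
\[
\lim_{q\to1}\,(1-q)^{2k}\,b_k=\beta_k,\qquad\text{where}\quad\beta_k=2\sum_{m=1}^\infty(-1)^{m-1}\Big(\frac2m\Big)^{2k}=(2^{2k+1}-4)\,\zeta(2k).
\]
\end{proposition}

\begin{proof}
For $j\in\bz$, the involution $m\mapsto1-2j-m$ changes the parity of $m$ and preserves $m(m-1+2j)$. Hence,
\[
\sum_{m\in\bz}(-1)^mq^{m(m-1)/2}\,q^{jm}=0.
\]
For $\ell\geq0$, the quantity $a_m^{2\ell}=4^{-\ell}(q^m-2+q^{-m})^\ell$ is a fixed linear combination of the powers $q^{jm}$. Grouping $m$ with $-m$ therefore gives
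\[
0=\sum_{m\in\bz}(-1)^mq^{m(m-1)/2}\,a_m^{2\ell}=\delta_{\ell,0}-b_{-\ell}.
\]
As $q\to1$, we have $c_m\to2(-1)^{m-1}$ and $a_m/(1-q)\to m/2$. Moreover, $|c_m|\leq2$ and $a_m=\sinh\big(\frac m2\log\frac1q\big)\geq\frac m2(1-q)$. The limit follows by dominated convergence.
\end{proof}

Write $B_q(z)=\sum_{k\geq0}b_kz^{2k}$. We will apply power series in a derivative only to polynomials, on which they act by finite sums.

\begin{proposition}\label{moments}
For every odd polynomial $f$,
\begin{equation}\label{mom}
\int_0^\infty f(x)\,H_q(x,y)\,\dd x=B_q(\partial_y)\int_0^yf(x)\,\dd x,
\end{equation}
and the integral of each coefficient on the left converges absolutely.
\end{proposition}

\begin{proof}
Take $f(x)=x^{2k-1}/(2k-1)!$ with $k\geq1$. The coefficient of $y^{2r}/(2r)!$ on the left is
\[
\int_0^\infty\frac{x^{2k-1}}{(2k-1)!}\sum_{m=1}^\infty c_m\,a_m^{2r}e^{-a_mx}\,\dd x=\sum_{m=1}^\infty c_m\,a_m^{2r-2k}=b_{k-r},
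\]
where Fubini's theorem applies because the last sum converges absolutely. By Proposition~\ref{qseries}, only the terms with $r\leq k$ survive, and they add up to $B_q(\partial_y)\,y^{2k}/(2k)!$.
\end{proof}

The following is the one result that we quote in proving Theorem~\ref{main}. We use the usual orbifold convention, in which $V^{\WP}_{1,1}(L)=(L^2+4\pi^2)/48$, and we put $\beta_0=1$.

\begin{theorem}[Mirzakhani~\cite{Mir}]\label{mirz}
The volumes $V^{\WP}_{g,n}$ satisfy \eqref{base} and \eqref{rec} when $H_q$ is replaced by
\[
H(x,y)=\frac1{1+e^{(x+y)/2}}+\frac1{1+e^{(x-y)/2}}.
\]
For $k\geq1$, this kernel satisfies $\displaystyle\int_0^\infty\frac{x^{2k-1}}{(2k-1)!}\,H(x,y)\,\dd x=\sum_{r=0}^k\beta_{k-r}\,\frac{y^{2r}}{(2r)!}$.
\end{theorem}

Thus, \eqref{mom} also holds for $H$, with $\beta_k$ in place of $b_k$. To treat both recursions at once, take indeterminates $t_1,t_2,\ldots$ and put $B(z)=1+\sum_{k\geq1}t_kz^{2k}$. For a family $P=(P_{g,n})$ of polynomials in the squared lengths, define
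\begin{equation}\label{Phi}
\begin{split}
\Phi_{g,n}[P]={}&\frac12\sum_{j=2}^n\sum_{\pm}\int_0^{L_1\pm L_j}xP_{g,n-1}(x,\LL_{K\setminus\{j\}})\,\dd x\\
&+\frac12\int_0^{L_1}\!\!\int_0^ux(u-x)\,Q_{g,n}[P](x,u-x)\,\dd x\,\dd u.
\end{split}
\end{equation}
The inner integral in the second line is an odd polynomial in $u$, so $\Phi_{g,n}[P]$ is again a polynomial in the squared lengths. Let $\partial=\partial/\partial L_1$, and put $\epsilon_{0,3}=1$, $\epsilon_{1,1}=L_1^2/16$ and $\epsilon_{g,n}=0$ otherwise.

\begin{proposition}\label{poly}
There is a unique family $U_{g,n}\in\bq[t_1,t_2,\ldots][L_1^2,\ldots,L_n^2]$ with $U_{0,1}=U_{0,2}=0$ and
\begin{equation}\label{univ}
\partial(L_1U_{g,n})=B(\partial)\big(\Phi_{g,n}[U]+\epsilon_{g,n}\big)\qquad\text{for all }g\geq0\text{ and }n\geq1.
\end{equation}
For the grading $\deg L_i=1$ and $\deg t_k=2k$, the polynomial $U_{g,n}$ is homogeneous of degree $6g-6+2n$. It specialises to $V_{g,n}$ at $t_k=b_k$ and to $V^{\WP}_{g,n}$ at $t_k=\beta_k$.
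\end{proposition}

\begin{proof}
For $(g,n)=(0,1)$ and $(0,2)$, both sides of \eqref{univ} vanish. Otherwise, the right side involves only smaller values of $2g-2+n$, and the map $P\mapsto\partial(L_1P)$ is invertible since it multiplies $L_1^{2i}$ by $2i+1$. This gives existence and uniqueness. Homogeneity follows by induction, since $B(\partial)$ preserves degree and the two lines of \eqref{Phi} raise degree by $2$ and $4$, respectively.

We now show by induction that $V$ is well defined and satisfies \eqref{univ} with $B=B_q$. The case $(0,3)$ is immediate, and $\partial(L_1V_{1,1})=\frac18\int_0^\infty uH_q(u,L_1)\,\dd u=B_q(\partial)\epsilon_{1,1}$ by \eqref{mom}. In \eqref{rec}, take the integration over $v$ that defines $D_q$ and $R_q$ outside, and substitute $u=x+y$ in the double integral. Each remaining integral pairs an odd polynomial with $H_q(\,\cdot\,,v\pm L_j)$ or $H_q(\,\cdot\,,v)$. By Proposition~\ref{moments}, these integrals converge absolutely and the derivative of the right side of \eqref{rec} in $L_1$ is $B_q(\partial)\Phi_{g,n}[V]$. The same calculation applies to $V^{\WP}$ by Theorem~\ref{mirz}, where the exponential decay of $H$ in its first argument justifies the change in the order of integration.
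\end{proof}

Let $W_{g,n}$ be the value of $U_{g,n}$ at $t_1=t_2=\cdots=0$. By homogeneity, it is the part of $V^{\WP}_{g,n}$ of degree $6g-6+2n$ in the lengths, so it is symmetric. Put
\[
C(z)=z^2\big(1-B(z)^{-1}\big)=t_1z^4+(t_2-t_1^2)z^6+\cdots,
\]
and let $\lambda_i$ be the operation that applies $C(\partial/\partial L_i)$ and then sets $L_i=0$.

\begin{proposition}\label{sym}
The polynomial $U_{g,n}$ is given by the finite sum
\begin{equation}\label{shift}
U_{g,n}(L_1,\ldots,L_n)=\sum_{r\geq0}\frac1{r!}\,\lambda_{n+1}\cdots\lambda_{n+r}\,W_{g,n+r}(L_1,\ldots,L_{n+r}).
\end{equation}
In particular, it is symmetric in $L_1,\ldots,L_n$.
\end{proposition}

\begin{proof}
Denote the right side by $T_{g,n}$. Each $\lambda_i$ lowers the degree in the lengths by at least $4$, so the $r$th term has degree at most $6g-6+2n-2r$. Hence, the sum is finite and $T_{0,1}=T_{0,2}=0$. It remains to check that $T$ satisfies \eqref{univ}.

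Setting $B=1$ in \eqref{univ} gives $\partial(L_1W_{g,n+r})=\Phi_{g,n+r}[W]+\epsilon_{g,n+r}$. Apply $\frac1{r!}\lambda_{n+1}\cdots\lambda_{n+r}$ and sum over $r$. The left side becomes $\partial(L_1T_{g,n})$. On the right side, there are three kinds of terms.
\begin{itemize}
\item The term $\epsilon_{g,n+r}$ depends on $L_1$ alone, so it survives only for $r=0$.
\item The terms of \eqref{Phi} with $j\leq n$, together with the double integral, give $\Phi_{g,n}[T]$. For the products in $Q$, this holds because there are $r!/(r_1!\,r_2!)$ ways to give $r_1$ of the extra variables to the first factor and $r_2=r-r_1$ to the second.
\item The $r$ terms of \eqref{Phi} with $j>n$ contribute equally, which turns $1/r!$ into $1/(r-1)!$. Since $C$ is even, the chain rule gives $\lambda_jF(L_1\pm L_j)=C(\partial)F(L_1)$ for any polynomial $F$. The other $r-1$ extra variables turn $W_{g,n+r-1}$ into $T_{g,n}$ when we sum over $r$.
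\end{itemize}
The right side therefore becomes
\begin{equation}\label{sum}
\epsilon_{g,n}+\Phi_{g,n}[T]+C(\partial)\int_0^{L_1}x\,T_{g,n}(x,\LL_K)\,\dd x.
\end{equation}
By the choice of $C$, the last term is $\big(1-B(\partial)^{-1}\big)\,\partial(L_1T_{g,n})$. Moving it to the left side leaves $B(\partial)^{-1}\partial(L_1T_{g,n})=\Phi_{g,n}[T]+\epsilon_{g,n}$, which is \eqref{univ}.
\end{proof}

For instance, $W_{1,1}=L_1^2/48$ and $W_{1,2}=(L_1^2+L_2^2)^2/192$, so \eqref{shift} gives $U_{1,1}=L_1^2/48+t_1/8$, in agreement with the calculation in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{poly} and~\ref{sym}, $V_{g,n}$ is a symmetric polynomial in $L_1^2,\ldots,L_n^2$ with coefficients in $\bq[b_1,b_2,\ldots]$. These are elements of $\bq[[q]]$ that converge for $|q|<1$. By homogeneity,
\[
(1-q)^{6g-6+2n}\,V_{g,n}\Big(\frac{L_1}{1-q},\ldots,\frac{L_n}{1-q}\Big)=U_{g,n}(L_1,\ldots,L_n)\Big|_{t_k=(1-q)^{2k}b_k}.
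\]
By Proposition~\ref{qseries}, this tends to $U_{g,n}|_{t_k=\beta_k}=V^{\WP}_{g,n}$.
\end{proof}

Do and Norbury also express the coefficients through the values $\zeta_q(2k)=\sum_{m\geq1}q^{mk}(1-q^m)^{-2k}$. Theorem~\ref{main} does not require this, but it follows from the same cancellation. The identity below is the remaining part of \cite[Proposition 3]{DN1}; see \cite{HP} for related identities.

\begin{proposition}\label{product}
In $\bq[[q]][[z^2]]$, we have
\[
B_q(z)=\prod_{m=1}^\infty\Big(1-\frac{z^2}{a_m^2}\Big)^{-1}=\exp\bigg(\sum_{k=1}^\infty\frac{\zeta_q(2k)}k\,(2z)^{2k}\bigg).
\]
Hence, the coefficients of $V_{g,n}$ lie in $\bq[\zeta_q(2),\zeta_q(4),\ldots,\zeta_q(6g-6+2n)]$.
\end{proposition}

\begin{proof}
We work in $\bq((q))$, where the cancellation in Proposition~\ref{qseries} is equally valid. Let $p_N(z)=\prod_{j\leq N}(1-z^2/a_j^2)$. Since $b_i=0$ for $i<0$, the coefficient of $z^{2k}$ in $p_N(z)B_q(z)$ is $\sum_mc_m\,p_N(a_m)\,a_m^{-2k}$. The terms with $m\leq N$ vanish. For $m>j$, the factor $1-a_m^2/a_j^2$ has a pole of order $m-j$ at $q=0$, while $c_m$ vanishes to order $\sum_{j<m}(m-j)$. So the coefficient is $O(q^{kN})$. Letting $N\to\infty$ shows that $B_q(z)\prod_j(1-z^2/a_j^2)$ equals its constant term $b_0=1$. Taking logarithms gives the second equality, and the last statement follows from the homogeneity of $U_{g,n}$.
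\end{proof}

\section{The \texorpdfstring{$q$}{q}-deformed super Weil--Petersson volumes}\label{sec3}

The super volumes are also symmetric, since their Neveu--Schwarz boundaries can be relabelled. The role of Theorem~\ref{mirz} is played by the following result, which we state in the normalisation of \cite[Section 3]{DN1}. Its $s=0$ case is due to Stanford and Witten~\cite{SW} and Norbury~\cite{Nor}.

\begin{theorem}[Alexandrov and Norbury~\cite{AN}]
The series $\widehat V^{\WP}_{g,n}$ satisfy the initial conditions and the recursion that define $\widehat V_{g,n}$ when $\widehat H_q$ is replaced by
\[
\widehat H(x,y)=\frac1{4\pi}\Big(\sech\frac{x-y}4-\sech\frac{x+y}4\Big).
\]
\end{theorem}

Put $\widehat b_k=\sum_{m\text{ odd}}\widehat c_m\,\widehat a_m^{-2k}$ and $\widehat B_q(z)=\sum_{k\geq0}\widehat b_kz^{2k}$. The sums $\widehat b_k$ have the same convergence properties as the sums $b_k$.

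\begin{proposition}\label{odd}
We have $\widehat b_k=0$ for $k<0$, and $\widehat B_q(z)=\prod_{m\text{ odd}}(1-z^2/\widehat a_m^2)^{-1}$. As $q\to1$, the series $\widehat B_q((1-q)z)$ tends coefficientwise to $\sec(2\pi z)$.
\end{proposition}

\begin{proof}
For $\ell\geq1$, the expression $\frac{1+q^m}{1-q^m}\,\widehat a_m^{2\ell}$ is a Laurent polynomial in $q^m$. Both it and $(-1)^{(m-1)/2}$ change sign under $m\mapsto-m$. So $\widehat b_{-\ell}$ is a linear combination of the sums
\[
\sum_{m\in1+2\bz}(-1)^{(m-1)/2}q^{(m^2-1)/4}\,q^{jm},\qquad j\in\bz,
\]
each of which vanishes by the involution $m\mapsto-4j-m$.

The order of vanishing of $\widehat c_m$ at $q=0$ is $(m^2-1)/4$, which is the sum of $m-j$ over positive odd $j<m$. The proof of Proposition~\ref{product}, with all indices odd, therefore gives $\widehat B_q(z)\prod_{j\text{ odd}}(1-z^2/\widehat a_j^2)=\widehat b_0$. To find this constant, let $p(z)$ be the product of $1-z^2/\widehat a_j^2$ over odd $j$ with $3\leq j\leq N$. The same count of orders gives $\widehat b_0=\sum_{m\text{ odd}}\widehat c_m\,p(\widehat a_m)=\widehat c_1\,p(\widehat a_1)+O(q^N)$. Hence,
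\[
\widehat b_0=\frac1{\psi(q)^2}\,\frac{1-q^2}{(1-q)^2}\prod_{j=3,5,\ldots}\frac{(1-q^{j-1})(1-q^{j+1})}{(1-q^j)^2}=1.
\]
Finally, the coefficient of $z^{2k}$ in $\log\widehat B_q((1-q)z)$ is $\frac1k\sum_{m\text{ odd}}((1-q)/\widehat a_m)^{2k}$. It tends to $\frac1k\sum_{m\text{ odd}}(4/m)^{2k}$ by the bound in the proof of Proposition~\ref{qseries}. The limit of $\widehat B_q((1-q)z)$ is thus $\prod_{m\text{ odd}}(1-16z^2/m^2)^{-1}=\sec(2\pi z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
For an odd polynomial $f$, termwise integration as in Proposition~\ref{moments} gives $\int_0^\infty f(x)\widehat H_q(x,y)\,\dd x=\widehat B_q(\partial_y)f(y)$. The standard integral $\frac1{4\pi}\int_\br e^{zx}\sech\frac x4\,\dd x=\sec(2\pi z)$, valid for $|z|<\frac14$, gives
\[
\int_0^\infty f(x)\,\widehat H(x,y)\,\dd x=\frac1{4\pi}\int_\br f(y+x)\sech\frac x4\,\dd x=\sec(2\pi\partial_y)f(y).
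\]
As in Proposition~\ref{poly}, the recursions for $\widehat V$ and $\widehat V^{\WP}$ are then the cases $B(z)=\widehat B_q(z)$ and $B(z)=\sec(2\pi z)$ of
\begin{equation}\label{univsup}
L_1\widehat U_{g,n}=B(\partial)\,\partial\big(\Phi_{g,n}[\widehat U]+\widehat\epsilon_{g,n}\big).
\end{equation}
Here, $\widehat\epsilon_{0,1}=s^2L_1^2/4$, $\widehat\epsilon_{1,1}=L_1^2/16$ and $\widehat\epsilon_{g,n}=0$ otherwise, and we require $\widehat U^{(m)}_{g,n}=0$ for $2g-2+n+m\leq0$. (The case $\widehat U^{(0)}_{0,2}=0$ is forced by $\widehat U^{(0)}_{0,1}=0$.) The right side of \eqref{univsup} is odd in $L_1$, hence divisible by $L_1$. Induction on $2g-2+n+m$ shows that there is a unique solution, and that $\widehat U^{(m)}_{g,n}\in\bq[t_1,t_2,\ldots][L_1^2,\ldots,L_n^2]$ is homogeneous of degree $2g-2+m$. With Proposition~\ref{odd}, this proves polynomiality and the limit.

For symmetry, let $\widehat W$ be the value of $\widehat U$ at $B=1$. It is symmetric, since its coefficients in $s$ are homogeneous parts of the super volumes. Define $\widehat T$ by the right side of \eqref{shift}, with $\widehat W$ in place of $W$ and with $C(z)=1-B(z)^{-1}$. The coefficient of $s^m$ in the $r$th term has degree at most $2g-2+m-2r$ in the lengths. So each coefficient of $\widehat T$ is a finite sum, which vanishes when $2g-2+n+m\leq0$. The calculation leading to \eqref{sum} holds for any even series $C$ without constant term for which the sums are finite. It now gives
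\[
L_1\widehat T_{g,n}=\partial\big(\Phi_{g,n}[\widehat T]+\widehat\epsilon_{g,n}\big)+\big(1-B(\partial)^{-1}\big)(L_1\widehat T_{g,n}).
\]
This rearranges to \eqref{univsup}, so $\widehat U$ equals the symmetric family $\widehat T$.
\end{proof}

\end{document}
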